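\documentclass[11pt,a4paper]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\DR}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lip}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title{The Curse of Dimensionality for Regression and\\ Deep Learning Solvers of Backward SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Least-squares Monte Carlo, martingale minimization and the deep BSDE method learn the solution of a backward stochastic differential equation from independent forward paths. We determine the complexity of this approach in dimension $d$. For every convex Lipschitz driver which vanishes at the origin and is nonlinear in $z$ at $y=0$, the minimax number of paths for an error $\varepsilon\ge 1/d$ over a Sobolev ball of payoffs is
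$\exp(\Theta(\varepsilon^{-1}\ln(2+d\varepsilon)))$. Polynomial regression attains this order. For optimal stopping, and for drivers with a kink in $y$, the same formula holds with $\varepsilon^{2}$ and $\varepsilon^{2/3}$ in place of $\varepsilon$. Training with noisy gradients obeys the same lower bounds on explicit smooth payoffs, whatever the network architecture. If one-way functions exist, every polynomial-time method of this type fails on efficiently computable payoffs, even with exact data. Nested Monte Carlo methods, in contrast, are known to have polynomial cost for a class of equations to which these training bounds apply.
\\[0.2cm] \emph{Keywords:} Backward stochastic differential equations, least-squares Monte Carlo, deep learning, nested simulation, lower bounds
\\[0.2cm] \emph{AMS subject classifications:} 65C05, 65C30, 65Y20, 68Q17, 68T07
\end{abstract}

\section{Introduction}

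There are two established ways to approximate the nested conditional expectations behind a backward stochastic differential equation (BSDE). The first is to simulate independent forward paths and to fit a model to them. Least-squares Monte Carlo \cite{LS,GLW} and the neural network solvers of \cite{EHJ,HPW} are of this kind. The second is to let paths branch, as in multilevel Picard methods \cite{EHJK,HJK}. Bender, G\"artner and Schweizer \cite{BGS} combine the two. They fit an input approximation and improve the resulting bounds by nested simulation. As further layers are expensive, they suggest investing in a better input instead. This leads to a basic question: can a sufficiently good fit replace nesting, and break the curse of dimensionality by itself?

The question has become more pressing with deep learning. Solutions of many semilinear equations can be represented by networks of polynomial size \cite{HJKN}, and a small training loss implies a small error \cite{HL}. Whether a good network can be \emph{found} in polynomial time is a different matter. The recent paper \cite{BDFJK} notes that there is no proof that deep learning methods avoid the curse of dimensionality.

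Our main contribution is a negative answer in the worst case, together with the exact order of the complexity. We treat optimal stopping ($p=1$), drivers which are nonlinear in $z$ ($p=2$), and drivers with a kink in $y$ ($p=3$). In each case, the logarithm of the minimax number of independent paths is of order
\begin{equation}\label{Psi}
 \Psi(d,\varepsilon):=\varepsilon^{-2/p}\,\ln\big(2+d\varepsilon^{2/p}\big),\qquad d^{-p/2}\le\varepsilon\le\varepsilon_0 .
\end{equation}
At $\varepsilon=d^{-p/2}$, this means exponentially many paths in $d$. The upper bound comes from regression on Hermite polynomials. On this scale, therefore, no other basis, architecture or optimizer improves on polynomial regression.

As a second contribution, we show that the obstruction persists for the payoffs which are considered favorable in deep learning, namely smooth ones with a short description. For training with noisy gradients we prove the lower bound \eqref{Psi} without any unproved hypothesis. For arbitrary polynomial-time algorithms, including minibatch stochastic gradient descent with exact data and adaptive sampling, we prove failure under the assumption that one-way functions exist. For the driver $\sqrt{1+|z|^2}-1$, the nested method of \cite{BDFJK} solves the same instances with $O(d^2\varepsilon^{-7})$ operations.

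The closest lower bounds known to us are of a different kind. Glasserman and Yu \cite{GY} study the number of paths required by one particular regression. Grohs and Voigtlaender \cite{GV} consider the recovery of a whole function from samples. Our bounds concern the single number $Y_0$, whose linear counterpart is easy to estimate, and they hold for each fixed driver in the class. Several tools are taken from learning theory. These are the statistical query model and its parity lower bound \cite{K,BFJKMR}, its versions for real labels and gradient methods \cite{SVWX,Sh}, the comparison with training on random labels \cite{AS}, and the embedding of pseudorandom Boolean functions into Gaussian space \cite{DV,CGKM}. Chaos expansions for BSDEs appear in \cite{BL}. The new ingredient is a pair of payoffs which independent paths cannot distinguish, but whose nonlinear values differ by an amount that matches the error of polynomial regression.

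The paper is organized as follows: Section \ref{sec setup} fixes the problems and proves a stability estimate. Section \ref{sec pair} constructs the pair of payoffs. Section \ref{sec regression} determines the complexity of regression, and Section \ref{sec training} treats training. Section \ref{sec examples} applies the results to funding risk and compares them with nested simulation.

\section{Setup}\label{sec setup}

Let $W$ be a Brownian motion on $[0,T]$ in dimension $d\ge2$, and let $E_t$ denote conditional expectation with respect to its augmented filtration. We write $x=(x_1,x')\in\DR\times\DR^{d-1}$ and $W=(W^1,W')$. The norm of $L^r(P)$ is $\|\cdot\|_r$. Functions are identified with their values at $W_T$ or $W'_T$ when norms are taken. We consider
\begin{equation}\label{bsde}
 Y_t=g(W_T)+\int_t^Tf(Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dW_s,
\end{equation}
where $f(0,0)=0$ and $|f(y,z)-f(\bar y,\bar z)|\le L(|y-\bar y|+|z-\bar z|)$. The task is to approximate a number $\Y(g)$ in one of three problems, indexed by $p$.

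\begin{itemize}
\item[(P1)] \emph{Optimal stopping.} At time $T-h$ one may stop with reward zero, or continue and receive $g(W_T)$. Thus $\Y(g)=E[(E_{T-h}[g(W_T)])_+]$. The parameter $h\in(0,T/2]$ is known, and complexity refers to the worst $h$.
\item[(P2)] \emph{Nonlinearity in $z$.} Here $\Y(g)=Y_0$, and there are $\delta>0$ and $b\ge0$ such that
\begin{equation}\label{minorants}
 f(y,z)\ge\max\{\rho_0y+\alpha_0\cdot z,\ \rho_1y+\alpha_1\cdot z-b\},\qquad |\alpha_1-\alpha_0|=\delta .
\end{equation}
\item[(P3)] \emph{A kink in $y$.} Here $\Y(g)=Y_0$, the driver does not depend on $z$, and $f(y)\ge\max\{\rho_0y,\rho_1y\}$ with $\rho_1-\rho_0=\delta>0$.
\end{itemize}

The Lipschitz condition forces $|\rho_i|,|\alpha_i|\le L$. In (P2), we choose orthonormal coordinates in which $\alpha_1-\alpha_0=\delta e_1$. In (P1) and (P3), we put $\alpha_0=\alpha_1=0$ and $b=0$, and in (P1) also $L=0$.

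Every convex driver for which $f(0,\cdot)$ is not linear satisfies \eqref{minorants}. Indeed, let $(\rho_0,\alpha_0)$ be a subgradient at the origin. Choose $z_*$ with $f(0,z_*)>\alpha_0\cdot z_*$, and let $(\rho_1,\alpha_1)$ be a subgradient at $(0,z_*)$. Then $b:=\alpha_1\cdot z_*-f(0,z_*)\ge0$, which rules out $\alpha_1=\alpha_0$.

The driver is known to all algorithms. The payoff belongs to one of the classes
\begin{align*}
 \G_R&=\{g\in C^1(\DR^d):\ \|g\|_4\le R,\ \|\nabla g\|_2\le R\},\\
 \Lip_R&=\{g\in C_b^\infty(\DR^d):\ |g|\le R,\ |\nabla g|\le R\}\subset\G_R .
\end{align*}
An estimator has \emph{accuracy $\varepsilon$} on a class if, for each payoff in the class, its error is at most $\varepsilon$ with probability at least $2/3$. Unless stated otherwise, constants depend only on $(L,T,\delta,b)$ and, in upper bounds, on $R$. They never depend on $d$.

\begin{lem}\label{stability}
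Let $g,\bar g$ be square integrable, and write $y_t=E_t[(g-\bar g)(W_T)]=y_0+\int_0^tz_s\cdot dW_s$. In all three problems, $|\Y(g)-\Y(\bar g)|\le C\|g-\bar g\|_2$. Moreover,
\[
 |\Y(g)-\Y(\bar g)|\le
 \begin{cases}
  \|y_{T-h}\|_2 & \text{in (P1)},\\
  |y_0|+C\int_0^T(\|y_t\|_2+\|z_t\|_2)\,dt & \text{in (P2)},\\
  |y_0|+C\int_0^T\|y_t\|_2\,dt & \text{in (P3)}.
 \end{cases}
\]
\end{lem}

\begin{proof}
The case (P1) is immediate. Otherwise, the usual linearization \cite{EPQ} gives $\Y(g)-\Y(\bar g)=E[\Gamma_Ty_T]$, where $\Gamma_0=1$ and $d\Gamma_t=\Gamma_t(\rho_t\,dt+\alpha_t\cdot dW_t)$. The predictable coefficients are bounded by $L$, and $\alpha=0$ in (P3). By It\^o's formula,
\[
 E[\Gamma_Ty_T]=y_0+E\int_0^T\Gamma_t(\rho_ty_t+\alpha_t\cdot z_t)\,dt .
\]
Since $\|\Gamma_t\|_2\le e^{LT+L^2T/2}$, all claims follow from the Cauchy--Schwarz inequality.
\end{proof}

\section{Separation of two payoffs}\label{sec pair}

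In this section we construct two payoffs with the same absolute value. In the first, the sign oscillates so quickly that the oscillation is averaged out before the nonlinearity can exploit it. In the second, it oscillates more slowly. A common factor $G(x')$ will later hide the signs.

Fix a smooth $1$-periodic function $\beta:\DR\to[0,1]$ which vanishes near the integers and has mean $\bar\beta>0$. For an integer $K\ge2$, let
\[
 \varphi_A(\theta)=(-1)^{\lfloor K\theta\rfloor}\beta(K\theta),\qquad
 \varphi_B(\theta)=(-1)^{\lfloor\theta\rfloor}\beta(K\theta).
\]
Both functions are smooth, $2$-periodic and of mean zero. For $\lambda,\omega>0$ and $j\in\{A,B\}$, define
\begin{equation}\label{pair}
 g^j(x)=\frac{\lambda}{\omega}\,\varphi_j(\omega x_1)\,G(x')=s_j(x_1)\,v(x_1)\,G(x').
\end{equation}
Here $v(x_1)=\lambda\omega^{-1}\beta(K\omega x_1)$ does not depend on $j$, while $s_A(x_1)=(-1)^{\lfloor K\omega x_1\rfloor}$ and $s_B(x_1)=(-1)^{\lfloor\omega x_1\rfloor}$ are signs.

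\begin{prop}\label{gap}
There are constants $\eta\in(0,1]$, $\lambda,K\in\mathbb N$, $\omega_0\ge\lambda$ and $R_0$ with the following property. Let $\omega\ge\omega_0$, put $h=\omega^{-2}$, and suppose that $G\in C_b^\infty(\DR^{d-1})$ satisfies
\begin{equation}\label{admissible}
 \|G\|_4\le100,\qquad\|\nabla G\|_2\le\eta\omega,\qquad P\big(|G(W'_T)|\ge\tfrac1{100}\big)\ge\tfrac12 .
\end{equation}
Then $g^A,g^B\in\G_{R_0}$ and
\[
 |\Y(g^A)|\le\omega^{-p},\qquad \Y(g^B)\ge4\omega^{-p}.
\]
If, in addition, $|G|\le1$ and $|\nabla G|\le\eta\omega$ everywhere, then $g^A,g^B\in\Lip_{R_0}$.
\end{prop}

\begin{proof}
We choose the constants in the order $\eta,\lambda,K,\omega_0$. Throughout, $c$ and $C$ do not depend on $\lambda$, $K$ or $\omega$, and $\omega_0$ is large enough that $h\le T/2$. The norm bounds are clear from \eqref{pair}, with $R_0=C\lambda K$.

\emph{Step 1: a favorable event.} Let $t=T-h$, and let $Q$ be the equivalent measure under which $W$ has the constant drift $\alpha_0$. With a standard normal variable $\xi$, define
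\[
 \bar\varphi(\theta)=E[\varphi_B(\theta+\xi)],\qquad
 \bar G=E^Q_t[G(W'_T)],\qquad \Theta=\omega(W^1_t+h\,\alpha_0\cdot e_1).
\]
As $|\varphi_B|\le1$, Gaussian integration by parts gives $|\bar\varphi|,|\bar\varphi'|,|\bar\varphi''|\le1$. The function $\beta(K\cdot)$ is orthogonal to $\cos(2\pi\cdot)$ because $K\ge2$. Hence
\[
 \int_0^2\varphi_B(\theta)\sin(\pi\theta)\,d\theta
 =\int_0^2\beta(K\theta)|\sin(\pi\theta)|\,d\theta
 \ge\int_0^2\beta(K\theta)\sin^2(\pi\theta)\,d\theta=\bar\beta .
\]
Put $\kappa=e^{-\pi^2/2}\bar\beta/4$, and let $\psi$ be $\bar\varphi$ or $\bar\varphi'$. Testing against $\sin(\pi\cdot)$ or $\cos(\pi\cdot)$, respectively, we obtain $\int_0^2|\psi|\ge4\kappa$. So $\{|\psi|\ge\kappa\}$ has measure at least $2\kappa$ in $[0,2)$. Since $\psi(\theta+1)=-\psi(\theta)$, each of the sets $\{\psi\ge\kappa\}$ and $\{\psi\le-\kappa\}$ has measure at least $\kappa$.

Next, let $\nu=e^{-L^2T}/8$. By the Cauchy--Schwarz inequality and \eqref{admissible}, we have $Q(|G|\ge1/100)\ge2\nu$. The Clark--Ocone formula yields $\|G-E_t[G]\|_2\le\sqrt h\,\|\nabla G\|_2\le\eta$, and so
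\[
 E^Q[|G-\bar G|]\le2E^Q[|G-E_t[G]|]\le2e^{L^2T/2}\eta .
\]
Fix $\eta$ so that the right-hand side is at most $\nu/200$. Then $Q(|\bar G|\ge1/200)\ge\nu$.

Under $Q$, the variable $\Theta$ is independent of $\bar G$ and Gaussian with variance at least $\omega^2T/2$. For large $\omega_0$, its law modulo $2$ has a density of at least $1/4$. Therefore,
\begin{equation}\label{event}
 Q(D_\psi)\ge\frac{\nu\kappa}{4},\qquad
 D_\psi:=\big\{|\bar G|\ge\tfrac1{200},\ \sgn(\bar G)\,\psi(\Theta)\ge\kappa\big\}.
\end{equation}

\emph{Step 2: the value of $g^B$.} In (P1), we have $\Y(g^B)=\lambda\omega^{-1}E[(\bar G\bar\varphi(\Theta))_+]\ge c\lambda\omega^{-1}$ by \eqref{event}.

In (P2) and (P3), we compare \eqref{bsde} with the linear BSDEs given by the two minorants of $f$, using the comparison theorem \cite{EPQ}. For $i=0,1$, let
\[
 V_i=\frac\lambda\omega\,e^{\rho_ih}\,\bar G\ \bar\varphi\Big(\Theta+\frac{(\alpha_i-\alpha_0)\cdot e_1}{\omega}\Big).
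\]
This is the expectation of $e^{\rho_ih}g^B(W_T)$, given the past at time $t$, under the drift $\alpha_i$. Comparison on $[t,T]$ shows that $Y_t\ge V_0$ and $Y_t\ge V_1-bhe^{LT}$. Comparison on $[0,t]$ then gives
\begin{equation}\label{switch}
 Y_0\ge e^{\rho_0t}E^Q[V_0]+e^{-LT}E^Q\big[(V_1-V_0-bhe^{LT})_+\big].
\end{equation}
The first term equals $e^{\rho_0T}\lambda\omega^{-1}E^Q[G]\,E^Q[\varphi_B(\omega W^1_T)]$. The Fourier coefficients of $\varphi_B$ are bounded by one and its mean is zero. So this term is at most $C\lambda e^{-\omega^2T}$ in absolute value.

In (P2), Taylor's formula gives
\[
 V_1-V_0=\lambda\omega^{-2}\,\bar G\,\big(\delta\bar\varphi'(\Theta)+r\big),\qquad |r|\le C/\omega .
\]
For large $\omega_0$, this is at least $\lambda\omega^{-2}\delta\kappa/400$ on $D_{\bar\varphi'}$. In (P3), we have $e^{\rho_1h}-e^{\rho_0h}\ge\delta he^{-LT}$, and thus $V_1-V_0\ge c\lambda\omega^{-3}$ on $D_{\bar\varphi}$. By \eqref{event} and \eqref{switch}, all three problems satisfy
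\[
 \Y(g^B)\ge c(\lambda-C)\,\omega^{-p}-C\lambda e^{-\omega^2T}.
\]
We fix $\lambda$ with $c(\lambda-C)\ge5$, and take $\omega_0$ so large that the last term is at most $\omega^{-p}$.

\emph{Step 3: the value of $g^A$.} We apply Lemma \ref{stability} with $\bar g=0$, noting that $\Y(0)=0$. The function $\varphi_A(\cdot/K)$ is a fixed smooth $2$-periodic function with mean zero. Put $e(u)=\exp(-\pi^2K^2\omega^2u/2)$. Expansion in a Fourier series gives
\[
 |E_s[\varphi_A(\omega W^1_T)]|\le Ce(T-s),\qquad |E_s[\varphi_A'(\omega W^1_T)]|\le CKe(T-s).
\]
Since $W^1$ and $W'$ are independent, \eqref{admissible} implies
\[
 \|y_s\|_2\le C\lambda\omega^{-1}e(T-s),\qquad\|z_s\|_2\le C\lambda Ke(T-s).
\]
Now $e(h)=e^{-\pi^2K^2/2}$, while $e(T)$ and $\int_0^Te(u)\,du$ are at most $C(K\omega)^{-2}$. Hence $|\Y(g^A)|\le C\lambda K^{-1}\omega^{-p}$ in each of the three cases. We conclude by choosing $K\ge C\lambda$.
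\end{proof}

Consequently, an estimate with error at most $\omega^{-p}$ reveals $j$: it suffices to compare it with $\frac52\omega^{-p}$.

\section{Complexity of regression}\label{sec regression}

\begin{defi}
A \emph{forward estimator} with $n$ paths is a measurable, possibly randomized function of $(W^{(i)},g(W^{(i)}_T))_{i=1,\ldots,n}$, where the $W^{(i)}$ are independent copies of $W$. We denote by $n(d,\varepsilon)$ the least $n$ for which such an estimator has accuracy $\varepsilon$ on $\G_R$.
\end{defi}

There is no restriction on computing time, on the time grid, or on how often the paths are reused. Thus, the definition covers regression, martingale minimization and neural network training, as long as the payoff enters only through its values on the sampled paths.

\begin{thm}\label{main}
Let $p\in\{1,2,3\}$ and $R\ge R_0$. There are $c,C,\varepsilon_0>0$ such that, in problem (P$p$),
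\[
 c\,\Psi(d,\varepsilon)\le\ln n(d,\varepsilon)\le C\,\Psi(d,\varepsilon)
 \qquad\text{whenever } d^{-p/2}\le\varepsilon\le\varepsilon_0 .
\]
\end{thm}

\subsubsection*{Proof of the upper bound}

Let $(H_\mu)$ be the orthonormal Hermite basis for the law of $W_T$. Write $g=\sum_lg_l$ for the decomposition by degree, and $\Pi_kg=\sum_{l\le k}g_l$. We use the standard relations
\[
 \|\nabla g\|_2^2=\sum_l\frac lT\|g_l\|_2^2,\qquad\|E_t[g_l]\|_2^2=(t/T)^l\|g_l\|_2^2,\qquad\|H_\mu\|_4\le3^{|\mu|/2},
\]
see \cite{J}. In Lemma \ref{stability} with $\bar g=\Pi_kg$, we then have $y_0=0$ and
\[
 \|y_t\|_2\le R\sqrt{T/k}\,(t/T)^{k/2},\qquad\|z_t\|_2\le R\,(t/T)^{k/2}.
\]
As $\int_0^T(t/T)^{k/2}dt\le2T/k$, it follows that
\begin{equation}\label{bias}
 |\Y(g)-\Y(\Pi_kg)|\le Ck^{-p/2}.
\end{equation}
Choose $k=\lceil C'\varepsilon^{-2/p}\rceil$, with $C'\ge1$ large enough that this is at most $\varepsilon/2$. There are $M=\binom{d+k}{k}$ basis functions of degree at most $k$. Let
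\[
 \hat g=\sum_{|\mu|\le k}\Big(\frac1n\sum_{i=1}^ng(W^{(i)}_T)H_\mu(W^{(i)}_T)\Big)H_\mu .
\]
Each coefficient is unbiased and has variance at most $3^kR^2/n$. So the mean of $\|\hat g-\Pi_kg\|_2^2$ is at most $3^kMR^2/n$. By Lemma \ref{stability} and Markov's inequality, $\Y(\hat g)$ has accuracy $\varepsilon$ once $n\ge C3^kM\varepsilon^{-2}$. Finally, $M\le(e(1+d/k))^k$, and so the logarithm of this number is at most $C\Psi(d,\varepsilon)$. \qed

\subsubsection*{Proof of the lower bound}

Put
\[
 \omega=\varepsilon^{-1/p},\qquad c_0=\min\Big\{\frac14,\frac{\eta^2T}{200\pi}\Big\},\qquad m=\lfloor c_0\omega^2\rfloor .
\]
For small $\varepsilon_0$, we have $\omega\ge\omega_0$ and $m\ge c_0\omega^2/2$. Moreover, $\omega^2\le d$. Let $\mathcal S$ be the family of all $m$-element subsets of $\{2,\ldots,d\}$, and let $N=|\mathcal S|$. Then $N\ge((d-1)/m)^m\ge(2d/\omega^2)^m$. As $(2u)^2\ge2+u$ for $u\ge1$, we get
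\begin{equation}\label{count}
 \ln N\ge\frac{c_0}4\,\Psi(d,\varepsilon).
\end{equation}
With the standard normal distribution function $\Phi$, define
\[
 U_S(x')=\sum_{i\in S}\Phi(x_i/\sqrt T),\qquad S\in\mathcal S .
\]
At $W'_T$, the summands are independent and uniform on $[0,1]$. Therefore:
\begin{equation}\label{ortho}
 \text{for each integer } l\ne0,\text{ the variables } \big(e^{2\pi\mathrm il\,U_S(W'_T)}\big)_{S\in\mathcal S}\text{ are orthonormal.}
\end{equation}
We also note that $|2\pi\nabla U_S|^2\le2\pi m/T\le\eta^2\omega^2/100$.

Let $\zeta_S,\tilde\zeta_S$ be independent standard normal variables, and consider the random function
\[
 G=N^{-1/2}\sum_{S\in\mathcal S}\big(\zeta_S\cos(2\pi U_S)+\tilde\zeta_S\sin(2\pi U_S)\big).
\]
For every $x'$, the variable $G(x')$ is standard normal, and $|\nabla G(x')|^2$ has mean at most $\eta^2\omega^2/100$. By Fubini's theorem and Markov's inequality, the three conditions in \eqref{admissible} fail with probabilities at most $3\cdot10^{-8}$, $0.01$ and $0.016$. So all of them hold with probability at least $0.97$.

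Draw $j\in\{A,B\}$ uniformly, and run a forward estimator of accuracy $\varepsilon$ on $g^j$. By Proposition \ref{gap}, it identifies $j$ with probability at least $0.97\cdot2/3>0.64$. The laws of the data under $j=A$ and $j=B$ must thus be at total variation distance at least $0.28$.

We now bound this distance from above. Given the paths, the values of $G$ at their endpoints form a centered Gaussian vector with covariance $I+\Delta$. The matrix $\Delta$ has zero diagonal, and its other entries are of the form
\[
 \frac1N\sum_{S\in\mathcal S}\cos\big(2\pi(U_S(x')-U_S(\bar x'))\big)
\]
for two independent endpoints $x',\bar x'$. The summands are orthogonal with second moment $1/2$. So the Frobenius norm satisfies $E[|\Delta|_F]\le n/\sqrt{2N}$. Multiplying the coordinates of the vector by the signs $s_j$ does not change $|\Delta|_F$.

If $|\Delta|_F\le1/2$, the relative entropy of $\mathcal N(0,I+\Delta)$ with respect to $\mathcal N(0,I)$ is at most $|\Delta|_F^2/2$. By Pinsker's inequality, the total variation distance between these two laws is therefore always at most $2|\Delta|_F$. The remaining factor $v$ in \eqref{pair} does not depend on $j$. We conclude that
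\[
 0.28\le4E[|\Delta|_F]\le4n/\sqrt{2N},
\]
so that $n\ge\sqrt N/11$. The claim follows from \eqref{count} after decreasing $\varepsilon_0$. \qed

\section{Complexity of training}\label{sec training}

The random payoff in the last proof depends on $2N$ parameters. One might hope that neural networks succeed at least for payoffs with a short description. We now show that they need not.

\subsubsection*{Noisy gradients}

\begin{defi}
A \emph{noisy gradient method} with parameters $(J,\Gamma,\sigma)$ performs $J$ steps. In each step it selects, as a function of the past, a map $q(w,y)$ of a path $w$ and a number $y$, with values in a Euclidean space of any finite dimension. It is required that $q(W,0)$ is integrable and that
\begin{equation}\label{query}
 |q(w,y)-q(w,\bar y)|\le\Lambda(w)|y-\bar y|,\qquad\|\Lambda(W)\|_2\le\Gamma .
\end{equation}
The method then observes $E[q(W,g(W_T))]+\sigma\xi$, where $\xi$ is a fresh standard normal vector. Its output is any function of the observations and of its own randomness.
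\end{defi}

In the deep BSDE method \cite{EHJ}, the loss is $E[|\hat Y_T(\vartheta;W)-g(W_T)|^2]$, where $\hat Y_T$ is computed from a network with parameters $\vartheta$. Its gradient corresponds to
\[
 q(w,y)=2(\hat Y_T(\vartheta;w)-y)\,\nabla_\vartheta\hat Y_T(\vartheta;w),\qquad\Lambda=2|\nabla_\vartheta\hat Y_T| .
\]
The architecture, the initialization and the update rule are arbitrary.

\begin{thm}\label{gradient}
Let $d^{-p/2}\le\varepsilon\le\varepsilon_0$, and let $\omega$ and $\mathcal S$ be as in Section \ref{sec regression}. The explicit payoffs
\[
 g^j_S(x)=\frac\lambda\omega\,\varphi_j(\omega x_1)\cos\Big(2\pi\sum_{i\in S}\Phi(x_i/\sqrt T)\Big),\qquad j\in\{A,B\},\ S\in\mathcal S,
\]
belong to $\Lip_{R_0}$. Every noisy gradient method which has accuracy $\varepsilon$ on them satisfies
\[
 J\,\Gamma^2\sigma^{-2}\ge\exp(c\,\Psi(d,\varepsilon)).
\]
Conversely, accuracy $\varepsilon$ on all of $\G_R$ is attainable with $J\Gamma^2\sigma^{-2}\le\exp(C\Psi(d,\varepsilon))$.
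\end{thm}

\begin{proof}
The function $G=\cos(2\pi U_S)$ satisfies $|G|\le1$, $|\nabla G|\le\eta\omega$ and $P(|G|\ge1/2)=2/3$. So Proposition \ref{gap} applies.

Let $U$ be uniform on $[0,1]$ and independent of $W$, and put $V=v(W^1_T)\cos(2\pi U)$. For $q$ as in \eqref{query}, let
\[
 \Delta^j_S(q)=E[q(W,g^j_S(W_T))]-E[q(W,V)] .
\]
We first show that, for both values of $j$,
\begin{equation}\label{bessel}
 \sum_{S\in\mathcal S}|\Delta^j_S(q)|^2\le4\Gamma^2 .
\end{equation}
Since $|v|\le1$, the $1$-periodic function $u\mapsto q(w,s_j(w_T^1)v(w_T^1)\cos(2\pi u))$ is Lipschitz continuous with constant $2\pi\Lambda(w)$. Its Fourier coefficients $q_l(w)$ thus satisfy $\sum_ll^2|q_l(w)|^2\le\Lambda(w)^2$, and its Fourier series converges absolutely. The law of $\cos(2\pi U)$ is symmetric, so that $E[q_0(W)]=E[q(W,V)]$. Hence
\[
 \Delta^j_S(q)=\sum_{l\ne0}E\big[q_l(W)\,e^{2\pi\mathrm il\,U_S(W'_T)}\big].
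\]
By \eqref{ortho} and the inequalities of Minkowski, Bessel and Cauchy--Schwarz,
\[
 \Big(\sum_S|\Delta^j_S(q)|^2\Big)^{1/2}\le\sum_{l\ne0}\|q_l(W)\|_2\le\Big(\sum_{l\ne0}l^{-2}\Big)^{1/2}\Gamma\le2\Gamma ,
\]
which is \eqref{bessel}.

Let $P^j_S$ be the law of the whole run for the payoff $g^j_S$. Let $P^0$ be its law when the label $g(W_T)$ is replaced by $V$. By the chain rule, the relative entropy of $P^0$ with respect to $P^j_S$ is
\[
 \frac1{2\sigma^2}\sum_{r=1}^JE^0\big[|\Delta^j_S(q^{(r)})|^2\big],
\]
where $q^{(r)}$ is the map selected in step $r$. In view of \eqref{bessel} and Pinsker's inequality, the total variation distance between $P^0$ and $P^j_S$ is at most $(J\Gamma^2/(\sigma^2N))^{1/2}$ on average over $(j,S)$. A uniformly drawn $j$ is identified with probability at least $2/3$ under $P^j_S$, and with probability $1/2$ under $P^0$. So this average is at least $1/6$, and $J\Gamma^2\sigma^{-2}\ge N/36$. The lower bound now follows from \eqref{count}.

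For the converse, use one step with $q(w,y)=(yH_\mu(w_T))_{|\mu|\le k}$, where $k$ and $M$ are as in Section \ref{sec regression}. Then $\Gamma^2=M$, and we observe $\Pi_kg$ with mean squared error $M\sigma^2$. By \eqref{bias} and Lemma \ref{stability}, it suffices to take $\sigma^2=c\varepsilon^2/M$.
\end{proof}

\subsubsection*{Exact data and polynomial time}

Theorem \ref{gradient} uses noise in an essential way. It also does not allow derivatives of the payoff or an adaptive choice of the sampling distribution. Our last theorem removes these restrictions. Write $u(x)=(\sgn x_2,\ldots,\sgn x_d)$, with $\sgn0=1$, and fix $\gamma>0$.

\begin{defi}
An algorithm is \emph{dispersed} if it evaluates the payoff, and any of its derivatives, at random points with the following property. Whatever the previous points and answers were, the next point $x$ satisfies $u(x)=u$ with conditional probability at most $e^{-\gamma d}$, for each $u\in\{-1,1\}^{d-1}$.
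\end{defi}

For large $d$ and $\gamma=1/4$, this includes endpoints of independent Brownian paths and uniform collocation points in $[-1,1]^d$. By Girsanov's theorem and the Cauchy--Schwarz inequality, it also includes endpoints of fresh paths with a learned drift whose Euclidean norm is bounded independently of $d$.

In statements about running time, points have rational coordinates and values are supplied to polynomially many digits. We use the following theorem of \cite{HILL,GGM}. If one-way functions exist, there are functions $F_k:\{-1,1\}^{d-1}\to\{-1,1\}$, indexed by keys $k\in\{0,1\}^d$ and computable in polynomial time, with this property: no probabilistic polynomial-time oracle algorithm distinguishes $F_k$, for a uniform key, from a uniformly random function with non-negligible advantage.

\begin{thm}\label{crypto}
There is a sequence $\varepsilon_d\ge c\,d^{-3p/2}$ such that the following holds in problem (P$p$).
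\begin{itemize}
\item[(a)] For large $d$, a dispersed algorithm with accuracy $\varepsilon_d$ on $\Lip_{R_0}$ needs at least $e^{\gamma d/2}/3$ evaluation points.
\item[(b)] Suppose that one-way functions exist. Then there is a family of payoffs in $\Lip_{R_0}$, indexed by $d+1$ bits and computable in polynomial time, such that every probabilistic polynomial-time dispersed algorithm fails to have accuracy $\varepsilon_d$ on this family for all large $d$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\chi:\DR\to[0,1]$ be smooth, zero near the origin, and equal to one outside $[-1,1]$. We take $\beta$ and $\chi$ to be computable in polynomial time, together with their derivatives. For $F:\{-1,1\}^{d-1}\to\{-1,1\}$, set
\[
 G(x')=F(u(x))\prod_{i=2}^d\chi(C_0\,d\,x_i).
\]
Then $G\in C_b^\infty$, $|G|\le1$ and $|\nabla G|\le CC_0d^{3/2}$. By a union bound, $P(|G|=1)\ge1/2$ for a sufficiently large integer $C_0$. Thus, Proposition \ref{gap} applies to every $F$ with $\omega=C_1\lceil d^{3/2}\rceil$, where $C_1$ is a large integer. Put $\varepsilon_d=\omega^{-p}$.

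The function $|g^j|$ depends neither on $j$ nor on $F$. It vanishes near all discontinuities of $x\mapsto s_j(x_1)F(u(x))$. Hence, the value and all derivatives of $g^j$ at $x$ are determined by the single bit $s_j(x_1)F(u(x))$, and we may assume that this bit is the answer to an evaluation.

Suppose that $F$ and $j$ are independent and uniformly distributed. As long as the points have distinct values of $u$, the answers are independent fair signs, regardless of $j$. In a run with $n$ points and independent fair signs as answers, two points have the same value of $u$ with probability at most $n^2e^{-\gamma d}$. So the algorithm identifies $j$ with probability at most
\begin{equation}\label{collision}
 \tfrac12+n^2e^{-\gamma d}.
\end{equation}
Accuracy $\varepsilon_d$ gives a probability of at least $2/3$, which proves (a).

For (b), take the payoffs $g^j$ with $F=F_k$. Suppose that an algorithm has accuracy $\varepsilon_d$ on them for infinitely many $d$. Given an oracle for $F$, draw $j$ uniformly, simulate the algorithm, and accept if its output identifies $j$. This test runs in polynomial time. For those $d$, it accepts $F_k$ with probability at least $2/3$. By \eqref{collision}, it accepts a random function with probability $1/2+o(1)$ at most. This contradicts the pseudorandomness of $F_k$.
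\end{proof}

\section{Examples}\label{sec examples}

\subsubsection*{Pricing under funding risk}

Consider the benchmark of \cite{BGS}, which goes back to \cite{B}. There are $d$ geometric Brownian motions with drift $\mu$ and invertible volatility matrix $\Sigma$, a lending rate $R^l$, and a borrowing rate $R^b>R^l$. The price of a European claim solves \eqref{bsde} with
\[
 f(y,z)=\max_{r\in\{R^l,R^b\}}\big(-ry-(\mu-r)\,z\cdot\Sigma^{-1}\mathbf 1\big).
\]
This is problem (P2) with $b=0$ and $\delta=(R^b-R^l)|\Sigma^{-1}\mathbf 1|$. Suppose that all assets have volatility $\tilde\sigma$ and pairwise correlation $\varrho\in(0,1)$. Then
\[
 |\Sigma^{-1}\mathbf 1|^2=\frac d{\tilde\sigma^2(1-\varrho+\varrho d)}\in\Big[\frac1{\tilde\sigma^2},\frac1{\varrho\tilde\sigma^2}\Big],
\]
so that $L$ is bounded and $\delta$ is bounded away from zero, uniformly in $d$. This is all that the proofs require of these constants. By Theorem \ref{main}, pricing all claims in $\G_R$ to accuracy $1/d$ takes $e^{\Theta(d)}$ independent paths, however small the fixed funding spread is. Without the spread, plain Monte Carlo needs $O(d^2)$ paths.

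In particular, no generic choice of basis in the first stage of \cite{BGS} can produce such prices at polynomial cost. The iterative improvement in that paper branches off the simulated paths, and is therefore not subject to our bounds.

\subsubsection*{Comparison with nested simulation}

The driver $f(z)=\sqrt{1+|z|^2}-1$ satisfies (P2), because $f(z)\ge\max\{0,z_1-1\}$. Both $f$ and $\nabla f$ are Lipschitz continuous, uniformly in $d$. For $g\in\Lip_{R_0}$, the associated semilinear heat equation has a bounded classical solution. Theorem 1.1 of \cite{BDFJK} applies to equations with these properties and with uniformly bounded Lipschitz data. After a rescaling of space, it gives $Y_0$ with root mean squared error $\varepsilon$ in $O(d^2\varepsilon^{-7})$ operations, including point evaluations of $g$.

This nested method thus solves all instances in Theorems \ref{gradient} and \ref{crypto} for this driver at polynomial cost. The reason for the difference is visible in \eqref{pair}. Two nearby evaluations share the factor $G$ and reveal the sign pattern in $x_1$, whereas independent paths in high dimension almost never end close to each other.

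\begin{rem}
Our lower bounds are worst-case statements in which $\varepsilon$ decreases as $d$ grows. For fixed $\varepsilon$, the number of paths in Theorem \ref{main} is polynomial in $d$, with a degree of order $\varepsilon^{-2/p}$. The bounds do not apply to methods which use nested simulation, or which exploit a formula for the payoff when choosing the basis or the architecture. They show that a general polynomial guarantee requires additional information of such a kind, or a smaller class of payoffs.
\end{rem}

\end{document}
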